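\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{An elementary approach to the base size of a primitive diagonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fawcett proved that a primitive group of diagonal type has a base of size 2 if its top group is neither alternating nor symmetric, and found the base size to within 1 in the remaining cases. We give a short proof in which the only consequence of the classification of the finite simple groups is that each of them has two generators. Seress's classification of the primitive groups with no regular orbit on subsets is replaced by a direct counting argument. No tables of simple groups and no computer calculations are needed.
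\end{abstract}

\section{Introduction}

A \textit{base} for a finite permutation group $G$ is a set of points whose pointwise stabiliser is trivial, and the \textit{base size} $b(G)$ is the least size of such a set. We are concerned with primitive groups of diagonal type. Such a group has socle $T^k$, where $T$ is a finite non-abelian simple group and $k\geq2$, and the group $P\leq S_k$ that it induces on the $k$ factors is called its \textit{top group}. The following is the main theorem of Fawcett \cite{faw}.

\begin{thm}\label{main}
If $G$ is a primitive group of diagonal type with socle $T^k$ whose top group is neither $A_k$ nor $S_k$, then $b(G)=2$.
\end{thm}

For $k>32$, the proof in \cite{faw} starts from a subset of $\{1,\dots,k\}$ with trivial setwise stabiliser in $P$. This is supplied by a theorem of Seress \cite{ser}, which refines work of Cameron, Neumann and Saxl \cite{cns} and makes detailed use of the classification of the finite simple groups (CFSG). For $k\leq32$, the proof uses a generation theorem of Malle, Saxl and Weigel \cite{msw}, the minimal permutation degrees of the simple groups, and the Atlas. Huang \cite{hua} later determined $b(G)$ for every group of diagonal type, quoting Theorem \ref{main} from \cite{faw}.

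Our proof needs none of these results. From the CFSG we take only the fact that $T$ is 2-generated, which is also used in \cite{faw}. The same is true for the other half of Fawcett's determination of $b(G)$.

\begin{thm}\label{alt}
Let $G$ be a primitive group of diagonal type with socle $T^k$ and top group $P\geq A_k$. If $k\geq3$ and $j=\lceil\log k/\log|T|\rceil$, then $b(G)\in\{j+1,j+2\}$, and $b(G)=j+1$ if $j\geq2$ and $k\leq|T|^{j-1}+|T|-1$. If $k=2$, then $b(G)\in\{3,4\}$, and $b(G)=3$ if $P=1$.
\end{thm}

Call a colouring of $\{1,\dots,k\}$ \textit{asymmetric} for $P$ if only the identity of $P$ preserves every colour class. Seress's theorem provides such a colouring with two colours. However, a point in a diagonal action is essentially a colouring by elements of $T$, so at least 60 colours are available. With this much room, an elementary argument suffices.

\begin{thm}\label{colour}
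A primitive group of degree $k\geq116$ that does not contain $A_k$ has an asymmetric colouring with at most $52$ colours.
\end{thm}

The conclusion is much weaker than Seress's; what matters is the proof. The closest earlier result without the CFSG is in Babai \cite[\S15]{bab2}, where the work of Sun and Wilmes \cite{sw} is used to obtain two colours for all sufficiently large degrees. That would leave an unspecified range of $k$ in Theorem \ref{main}. We avoid bounding the order of $P$ or summing over its elements. Instead, we use colour counts to tell apart the points of a base, which requires only polynomially many comparisons.

Several ideas are borrowed. The use of part sizes and element orders to pin down generators of $T$ is from \cite{faw}, and our proof of Theorem \ref{alt} is a condensed version of the one given there. The formulation in terms of the holomorph, and the passage to a complementary subset of $T$, are from \cite{hua}. Lemma \ref{anti} is an inequality of Littlewood--Offord type, close to Meshalkin's theorem \cite{mes} and proved by Lubell's method \cite{lub}. Lemma \ref{metric} adapts an argument of Babai \cite{bab1}. Elements that fix all but one point of a minimal base were used by Bochert \cite{boc1} and Pyber \cite{pyb} to bound group orders.

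Section \ref{prelim} fixes notation and lists the results we quote. Section \ref{bases} deduces Theorem \ref{main} from Theorem \ref{colour} and then proves Theorem \ref{alt}. Section \ref{prob}, which is independent of Section \ref{bases}, proves Theorem \ref{colour}. A reader who grants Seress's theorem may omit Section \ref{prob}, and is left with a one-page proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

All groups are finite, actions are on the right, and $[k]=\{1,\dots,k\}$. We quote three standard facts about a primitive group $P\leq S_k$.
\begin{itemize}
\item Every non-diagonal orbital digraph of $P$ is strongly connected \cite[\S3.2]{dm}.
\item If $A_k\nleq P$, then $P$ contains no transposition and no 3-cycle (Jordan; see \cite[Theorem 3.3A]{dm}).
\item If $A_k\nleq P$, then $P$ has a base of size at most $k/2$ (Bochert \cite{boc1}; see the proof of \cite[Theorem 3.3B]{dm}).
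\end{itemize}

Let $T$ be a non-abelian simple group. We use the classical facts that $|T|$ has at least three prime divisors, and that either $T\cong A_5$ or $|T|\geq168$. By \cite{ag}, we may fix $x,y$ with $T=\langle x,y\rangle$. This is our only use of the CFSG.

Choose a prime $p$ dividing $|T|$ that is not the order of $x$ or of $y$, and let $C$ be the set of elements of order $p$. Then $C$ is invariant under $\Aut(T)$ and generates $T$. Moreover $|C|\geq7$. Otherwise conjugation would embed $T$ in $S_6$, so $T$ would be $A_5$ or $A_6$, and neither has a non-trivial conjugacy class this small.

The \textit{holomorph} $\Hol(T)$ is the group of permutations $t\mapsto ut^\alpha$ of $T$, where $u\in T$ and $\alpha\in\Aut(T)$. The stabiliser of $1$ is $\Aut(T)$, so only the identity fixes each of $1$, $x$ and $y$.

Regard the elements of $T^k$ as functions $f:[k]\to T$. Let $\Omega$ be the set of classes $[f]=\{uf:u\in T\}$, and let $D$ be the class of constant functions. Then $T^k$ acts on $\Omega$ by right multiplication, $\Aut(T)$ acts on the values of functions, and $S_k$ acts on their arguments. A group of \textit{diagonal type} is a primitive group $G$ lying between $T^k$ and the group generated by these three actions. Its top group $P$ is primitive, unless $k=2$ and $P=1$ \cite[Theorem 4.5A]{dm}.

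The stabiliser $G_D$ is a subgroup of $\Aut(T)\times P$ that contains $\Inn(T)\times1$ and projects onto $P$. In particular, $b(G)\geq2$. By transitivity, we need only consider bases containing $D$. An element $(\alpha,\pi)$ of $G_D$ fixes $[f]$ precisely when, for some $u\in T$,
\begin{equation}\label{fix}
f(i^\pi)=u\,f(i)^\alpha\quad\text{for all }i\in[k].
\end{equation}

\section{Bases for groups of diagonal type}\label{bases}

Let $G$ be a group of diagonal type with socle $T^k$ and top group $P$. Given $f:[k]\to T$, the \textit{multiplicity} of $t\in T$ is $|f^{-1}(t)|$.

\begin{lemma}\label{criterion}
Let $f:[k]\to T$ be an asymmetric colouring for $P$. If no non-identity element of $\Hol(T)$ preserves all multiplicities, then $b(G)=2$. This condition holds if each of $1,x,y$ has a multiplicity shared by no other element of $T$.
\end{lemma}

\begin{proof}
If $(\alpha,\pi)\in G_D$ satisfies (\ref{fix}), then $t\mapsto ut^\alpha$ preserves multiplicities. So $u=1$ and $\alpha=1$. Then $\pi$ preserves $f$, so $\pi=1$. Hence $\{D,[f]\}$ is a base. The last assertion holds because only the identity of $\Hol(T)$ fixes $1$, $x$ and $y$.
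\end{proof}

Note that a refinement of an asymmetric colouring is asymmetric. Also, a colouring is asymmetric if each point of some base for $P$ forms a colour class by itself.

\begin{prop}\label{small}
If $A_k\nleq P$ and $k\leq2|T|-5$, then $b(G)=2$.
\end{prop}

\begin{proof}
Suppose that $k\geq17$, and take a base $B$ for $P$ of size $\lfloor k/2\rfloor\leq|T|-3$. The complement of $B$ has at least 9 points, so it can be split into parts of sizes 2, 3 and at least 4. Give these parts the values $1,x,y$, and give the points of $B$ distinct values in $T\setminus\{1,x,y\}$. Then Lemma \ref{criterion} applies.

Now suppose that $k\leq16$. Since $P$ is primitive and $A_k\nleq P$, we have $k\geq5$. Take a base $B$ of size $\lceil k/2\rceil$, so that $1\leq|B|-2\leq6<|C|$. At most one automorphism of $T$ interchanges $x$ and $y$, and if it exists, it moves some element of $C$. We can therefore choose $Z\subset C$ of size $|B|-2$ that is preserved by no such automorphism. Let $f$ map $B$ bijectively onto $\{x,y\}\cup Z$, and map the other points to $1$.

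Let $h\in\Hol(T)$ preserve multiplicities. Since $1$ is the only repeated value, $h$ is an automorphism. It preserves element orders, and hence both $Z$ and $\{x,y\}$. By the choice of $Z$ it fixes $x$ and $y$, so $h=1$ and Lemma \ref{criterion} applies.
\end{proof}

\begin{prop}\label{large}
If $A_k\nleq P$ and $k\geq2|T|-4$, then $b(G)=2$.
\end{prop}

\begin{proof}
Here $k\geq116$, so Theorem \ref{colour} gives an asymmetric colouring with at most 52 classes.

Suppose that $|T|\geq168$, so $k\geq332$. Remove sets of sizes 3, 4 and 5 in turn, each from a single class, and make them new classes. This is possible because $k-12>4\cdot52$. If what remains of an old class has size 3, 4 or 5, split it into at most three parts of size at most 2. There are now at most $3+3\cdot52<|T|$ classes, and each of the sizes 3, 4, 5 occurs exactly once. Give the classes distinct values in $T$, using $1,x,y$ for these three, and apply Lemma \ref{criterion}.

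Otherwise $T=A_5$. Let $E=\{1,(1\,2)(3\,4),(1\,3\,5)\}$. For the three pairs $\{s,t\}\subset E$, the orders of $s^{-1}t$ are 2, 3 and 5. These orders are preserved by $\Hol(T)$, so an element stabilising $E$ fixes it pointwise. As $E$ contains $1$ and generates $T$, such an element is the identity. Refine the colouring to have exactly 57 non-empty classes, label them bijectively by $T\setminus E$, and apply Lemma \ref{criterion}.
\end{proof}

Propositions \ref{small} and \ref{large} prove Theorem \ref{main}. We turn to alternating and symmetric top groups.

\begin{proof}[Proof of Theorem \ref{alt}]
First let $k=2$, and identify $[f]$ with $t=f(1)^{-1}f(2)$. By (\ref{fix}), the element $(\alpha,\pi)$ fixes this point when $t^\alpha=t$ if $\pi=1$, and when $t^\alpha=t^{-1}$ otherwise. Every $t$ is fixed by a non-trivial inner automorphism, so $b(G)\geq3$. If $P=1$, then $D,x,y$ form a base. In general $D,x,y,xy$ form a base, since an automorphism inverting $x$, $y$ and $xy$ would force $xy=yx$.

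Now let $k\geq3$ and $N=|T|$. A list of $l$ points of $\Omega$ is represented by a map $F:[k]\to T^l$, and (\ref{fix}) applies in each coordinate.

For the upper bounds, it suffices to show that $b(G)\leq l+1$ whenever $l\geq2$ and $k\leq N^{l-1}+N-1$, and then to take $l=j+1$ or $l=j$. Write $T^l=T\times V$, and identify $T$ with the first factor of $V=T^{l-1}$. We find a $k$-subset $S$ of $T\times V$ that is preserved by a map $(t,v)\mapsto(ut^\alpha,wv^\alpha)$ only if $u$, $w$ and $\alpha$ are all trivial. Any bijection $F:[k]\to S$ then gives a base together with $D$.

If $k\leq5$, let $S$ consist of $(1,1)$, $(x,1)$, $(1,y)$ and $k-3$ pairs $(z,z)$ with $z\in C$. In each component, $1$ is the only repeated value, so $u=1$ and $w=1$. Element orders then show that $\alpha$ fixes $x$ and $y$.

If $k\geq6$, choose $U\subseteq T\setminus\{1\}$ containing $x$ and $y$, and $V_0\subseteq V$, with $|U|\geq4$, $|V_0|\geq2$ and $|U|+|V_0|=k$. Let $g:U\to V$ take non-trivial values of different orders at $x$ and $y$, and the value $1$ elsewhere. Put
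\[S=(\{1\}\times V_0)\cup\{(t,g(t)):t\in U\}.\]
The only repeated first component is $1$, so $u=1$ and the graph of $g$ is preserved. The only repeated value of $g$ is $1$, so $w=1$. Thus $g(t^\alpha)=g(t)^\alpha$ for $t\in U$, and $\alpha$ fixes $x$ and $y$.

For the lower bound, we may assume that $l:=j-1\geq1$, so $k>N^l$. The normal subgroup $\{\pi:(1,\pi)\in G_D\}$ of $P$ has index at most $|\Aut(T)|\leq N^2<k!/2$, so it contains $A_k$. Hence $\Inn(T)\times A_k\leq G_D$. We claim that no $F:[k]\to T^l$ gives a base together with $D$. This is clear if $F$ is preserved by a 3-cycle or a double transposition. Otherwise $k=N^l+1$ and $F$ is onto with a single repeated value. By changing representatives, we may take this value to be the identity. For $1\neq\alpha\in\Inn(T)$, there are then two permutations $\pi$ with $F(i^\pi)=F(i)^\alpha$ for all $i$. They differ by a transposition, so one is even, and the claim follows. Thus $b(G)\geq l+2=j+1$.
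\end{proof}

\section{Random colourings}\label{prob}

In this section we prove Theorem \ref{colour}. Throughout, $P$ is a primitive subgroup of $S_k$ with $A_k\nleq P$ and $k\geq116$. A \textit{random colouring} assigns colours to points uniformly and independently. The following estimate is used both when $P$ is 2-transitive and when it is not.

\begin{lemma}\label{anti}
Let $w$ be a real function on a finite set that is positive at $m$ or more points. In a random colouring with $2r+1$ colours, the probability that $w$ sums to zero on every colour class is at most $\binom{m+r}{r}^{-1}$.
\end{lemma}

\begin{proof}
Put $c=2r+1$. Choose a set $M$ of $m$ points where $w>0$, and condition on the colours outside $M$. The event now prescribes the sum of $w$ over each colour class of $M$. Call a colouring of $M$ \textit{good} if it has these sums.

A good colouring with class sizes $m_1,\dots,m_c$ gives $\prod m_a!$ orderings of $M$ in which the classes appear one after another, in order of colour. No ordering arises from two good colourings, because the partial sums of $w$ strictly increase and so determine where each class ends. Each integer occurs at most $c$ times among the $m$ factors of $\prod m_a!$, so this product is at least $\prod_{i=1}^m\lceil i/c\rceil$. The probability of a good colouring is therefore at most
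\[\frac{m!}{\prod_{i=1}^m c\lceil i/c\rceil}.\]
Among the $i\leq m$ with $\lceil i/c\rceil=a$, the mean of $i+r$ is at most $ca$. By the inequality of arithmetic and geometric means, the denominator is at least $\prod_{i=1}^m(i+r)$, as required.
\end{proof}

For $i,j\in[k]$, define
\[\delta(i,j)=\max_F\,|\{z\in[k]:F(i,z)>F(j,z)\}|,\]
where $F$ ranges over the $P$-invariant real functions on $[k]^2$. Clearly $\delta$ is $P$-invariant and satisfies the triangle inequality. Replacing $F$ by $-F$ shows that it is symmetric.

\begin{lemma}\label{metric}
If $P$ is not $2$-transitive and $i\neq j$, then $k-1\leq8\,\delta(i,j)^2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be any non-diagonal orbital digraph of $P$. Write $v$ for its valency, $\Gamma(a)$ for the set of out-neighbours of $a$, and $\delta_\Gamma$ for the value of $\delta$ on its arcs. Then
\begin{equation}\label{two}
k-1\leq v\,\delta_\Gamma\qquad\text{and}\qquad|\Gamma(a)\setminus\Gamma(a')|\leq\delta(a,a')\quad\text{for all }a,a'.
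\end{equation}
For the first inequality, take $F$ to be directed distance in $\Gamma$. Given $a$, each $z\neq a$ satisfies $F(a,z)>F(a',z)$ for one of the $v$ points $a'\in\Gamma(a)$. For the second, take $F$ to be the indicator function of $\Gamma$.

Put $m=\delta(i,j)$, and let $\Gamma$ be the orbital of $(i,j)$. Suppose that two points $a,a'$ are at distance 3 in the underlying undirected graph. Then $\Gamma(a)$ and $\Gamma(a')$ are disjoint, so (\ref{two}) gives $v\leq3m$ and $k-1\leq3m^2$.

Otherwise this graph has diameter at most 2, and so $\delta\leq2m$ everywhere. Since $P$ is not 2-transitive, some non-diagonal orbital $\Gamma_0$ has valency $v_0<k/2$. For fixed $a$, the mean of $|\Gamma_0(a)\cap\Gamma_0(a')|$ over $a'\in[k]$ is $v_0^2/k<v_0/2$. Applying (\ref{two}) to $\Gamma_0$ gives $v_0/2\leq2m$ and $k-1\leq2mv_0\leq8m^2$.
\end{proof}

\begin{prop}\label{uni}
If $P$ is not $2$-transitive, then it has an asymmetric colouring with at most $51$ colours.
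\end{prop}

\begin{proof}
Let $m$ be the least value of $\delta$ on distinct points. By Lemma \ref{metric}, we have $m\geq4$ and $\binom k2\leq33m^4$. Colour $[k]$ at random with 51 colours. If a colour-preserving element of $P$ maps $i$ to $j\neq i$, then $F(i,z)-F(j,z)$ sums to zero as $z$ runs over any colour class, for every invariant $F$. Choose $F$ attaining $\delta(i,j)$. By Lemma \ref{anti}, the probability that such an element exists for a given pair is at most $\binom{m+25}{25}^{-1}$. But
\[\binom{m+25}{25}\geq\binom m4\binom{25}{4}\geq12650\Big(\frac m4\Big)^4>33m^4\geq\binom k2,\]
so some colouring is asymmetric.
\end{proof}

For 2-transitive groups we need a classical bound of Bochert \cite{boc2}, whose short proof we include.

\begin{lemma}\label{mindeg}
If $P$ is $2$-transitive, then every non-identity element of $P$ moves at least $k/4-1$ points.
\end{lemma}

\begin{proof}
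Let $\sigma\neq1$ move the least possible number $\mu$ of points, so $\mu\geq4$. Let $\tau$ be a uniformly random conjugate of $\sigma$. Let $I$ be the set of points moved by both, and put $e=|\{i\in I:i^\sigma\notin I\}|$. If $e>0$, then $\sigma$ does not preserve the support of $\tau$, so $[\sigma,\tau]\neq1$. This commutator fixes every point outside $I\cup I^\sigma\cup I^\tau$, whence $|I|\geq\mu/3$. Thus $|I|(|I|-1)\geq e(\mu/3-1)$ in all cases. Taking expectations and using 2-transitivity,
\[\frac{\mu^2(\mu-1)^2}{k(k-1)}\geq\frac{\mu^2(k-\mu)}{k(k-1)}\cdot\frac{\mu-3}{3}.\]
This rearranges to $k\leq4\mu+3+12/(\mu-3)$. As $k\geq116$, we obtain $\mu\geq26$ and then $k<4\mu+4$.
\end{proof}

\begin{prop}\label{twotrans}
If $P$ is $2$-transitive, then it has an asymmetric colouring with at most $52$ colours.
\end{prop}

\begin{proof}
Let $B$ be a base for $P$ of minimal size $b\leq k/2$, and let $\Delta=[k]\setminus B$. For $i\in B$, let $W_i$ be the set of non-identity elements of $P$ that fix $B\setminus\{i\}$ pointwise. This set is non-empty by minimality. Each $\sigma\in W_i$ maps $i$ into $\Delta$ and is determined by $i^\sigma$, so $|W_i|\leq k-b$. Let $\hat\sigma$ be the permutation of $\Delta$ obtained from $\sigma$ by deleting $i$ from its cycle.

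Choose a uniformly random subset $X$ of $\Delta$ and, independently, a random colouring $\psi$ of $\Delta$ with 13 colours. The \textit{profile} of $\sigma$ is the vector recording the number of points of each colour in $X^{\hat\sigma}$. Define an equivalence relation on $B$ by writing $i\sim j$ if $W_i$ and $W_j$ have the same set of profiles. If $\pi\in P$ preserves $B$, $X$ and $\psi$, then conjugation by $\pi$ maps $W_i$ onto $W_{i^\pi}$ and preserves profiles. Hence $i\sim i^\pi$ for all $i\in B$.

It suffices to find $X$ and $\psi$ for which every equivalence class has at most 26 points. Indeed, we then use 26 colours on $\Delta$ to record $\psi$ and membership of $X$, and 26 further colours on $B$, giving equivalent points different colours. An element preserving this colouring fixes $B$ pointwise, and so is the identity.

Fix $\sigma\in W_i$ and $\tau\in W_j$ with $i\neq j$, and let $q$ be the probability that their profiles agree. Put $s=k/8-5/2\geq12$. Since $\sigma\neq\tau$, Lemma \ref{mindeg} shows that they disagree on at least $k/4-1$ points. Discarding $i$, $j$, $i^{\sigma^{-1}}$ and $j^{\tau^{-1}}$, we see that $\rho=\hat\sigma\hat\tau^{-1}$ moves at least $2s$ points of $\Delta$. Let
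\[m=|X^{\hat\sigma}\setminus X^{\hat\tau}|=|X^\rho\setminus X|.\]
The cycles of $\rho$ contribute independently to $m$. A cycle of length $\ell\geq2$ contributes $a$ when membership of $X$ changes $2a$ times around it, which has probability $2^{1-\ell}\binom{\ell}{2a}$. For $0\leq t\leq1$, the generating function of this contribution is
\[\Big(\frac{1+\sqrt t}{2}\Big)^{\ell}+\Big(\frac{1-\sqrt t}{2}\Big)^{\ell}\leq\Big(\frac{1+t}{2}\Big)^{\ell/2},\]
where we used $\xi^\ell+\eta^\ell\leq(\xi^2+\eta^2)^{\ell/2}$ for $\xi,\eta\geq0$. Therefore $\mathbb E\,t^m\leq((1+t)/2)^s$.

Condition on $X$, and apply Lemma \ref{anti} with $r=6$ to the difference of the indicator functions of $X^{\hat\sigma}$ and $X^{\hat\tau}$. Since $\binom{m+6}{6}^{-1}=6\int_0^1t^m(1-t)^5\,dt$, we obtain
\[q\leq6\int_0^1\Big(\frac{1+t}{2}\Big)^s(1-t)^5\,dt\leq2^6\cdot6\int_0^1u^s(1-u)^5\,du=\frac{2^6\cdot6!}{(s+1)\cdots(s+6)}.\]

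If $i\sim j$, then a fixed element of $W_i$ has the same profile as one of the at most $k-b$ elements of $W_j$. Now $b\leq k/2$ and $s\geq12$ give
\[\binom b2(k-b)\leq\frac{k^3}{16}=32\Big(s+\frac52\Big)^3\leq32(s+1)(s+3)(s+4).\]
So the expected number of pairs of distinct equivalent points is at most
\[\frac{32\cdot2^6\cdot6!}{(s+2)(s+5)(s+6)}\leq\frac{1474560}{14\cdot17\cdot18}<345<\binom{27}{2}.\]
Hence, for some $X$ and $\psi$, no equivalence class has 27 or more points.
\end{proof}

Propositions \ref{uni} and \ref{twotrans} establish Theorem \ref{colour}, and this completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{ag} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \textit{J. Algebra} 90 (1984), 446--460.
\bibitem{bab1} L. Babai, On the order of uniprimitive permutation groups, \textit{Ann. of Math.} 113 (1981), 553--568.
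\bibitem{bab2} L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, arXiv:2110.08492.
\bibitem{boc1} A. Bochert, Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann, \textit{Math. Ann.} 33 (1889), 584--590.
\bibitem{boc2} A. Bochert, Ueber die Classe der transitiven Substitutionengruppen, \textit{Math. Ann.} 40 (1892), 176--193. For a modern account, see B. Schomburg, arXiv:2209.12049.
\bibitem{cns} P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, \textit{Arch. Math.} 43 (1984), 295--296.
\bibitem{dm} J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Springer, 1996.
\bibitem{faw} J. B. Fawcett, The base size of a primitive diagonal group, \textit{J. Algebra} 375 (2013), 302--321; arXiv:1205.2079.
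\bibitem{hua} H. Y. Huang, Base sizes of primitive groups of diagonal type, arXiv:2303.14290.
\bibitem{lub} D. Lubell, A short proof of Sperner's lemma, \textit{J. Combin. Theory} 1 (1966), 299.
\bibitem{msw} G. Malle, J. Saxl and T. Weigel, Generation of classical groups, \textit{Geom. Dedicata} 49 (1994), 85--116.
\bibitem{mes} L. D. Meshalkin, Generalization of Sperner's theorem on the number of subsets of a finite set, \textit{Theory Probab. Appl.} 8 (1963), 203--204.
\bibitem{pyb} L. Pyber, On the orders of doubly transitive permutation groups, elementary estimates, \textit{J. Combin. Theory Ser. A} 62 (1993), 361--366.
\bibitem{ser} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \textit{Bull. London Math. Soc.} 29 (1997), 697--704.
\bibitem{sw} X. Sun and J. Wilmes, Structure and automorphisms of primitive coherent configurations, arXiv:1510.02195.
\end{thebibliography}

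\end{document}
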